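\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[hidelinks]{hyperref}
\setenumerate{label=(\roman*),itemsep=3pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\phi}{\varphi}
\newcommand{\IZF}{\mathsf{IZF}}
\newcommand{\CZF}{\mathsf{CZF}}
\newcommand{\IKP}{\mathsf{IKP}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\Cs}{\mathsf{C}}
\newcommand{\IQC}{\mathbf{IQC}}
\newcommand{\QL}{\mathbf{QL}}
\newcommand{\Le}{\mathbf{L}}
\newcommand{\Ve}{\mathbf{V}}
\newcommand{\We}{\mathbf{W}}
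\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Real}{\mathrm{Real}}
\newcommand{\Tag}{\mathrm{Tag}}
\newcommand{\Code}{\mathrm{Code}}
\newcommand{\Tr}{\mathrm{T}}
\newcommand{\bv}[1]{\llbracket #1 \rrbracket}
\newcommand{\ul}[1]{\underline{#1}}

\begin{document}

\title[The First-Order Logic of IZF]{The First-Order Logic of \\ Intuitionistic Zermelo-Fraenkel Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the first-order logic of $\IZF$, which Friedman and \v{S}\v{c}edrov showed to be stronger than intuitionistic logic. A sentence of predicate logic has all its instances provable in $\IZF$ if and only if it is derivable in a small calculus for definition by cases on negated formulas. Hence this logic is recursively axiomatisable, and it does not depend on infinity, power set, collection or $\in$-induction. This answers a question of Iemhoff and Passmann. The proof yields a single parameter-free substitution that detects every underivable sentence, and it also shows that the relative first-order logic of $\IZF$ is intuitionistic logic. Our only assumption is that $\ZF$ is $\Sigma_1$-sound.
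\end{abstract}

\maketitle

\section{Introduction}

A theory based on intuitionistic logic may prove logical laws that were never put into it. The \emph{first-order logic} $\QL(T)$ of a theory $T$ records these laws: it consists of the sentences of predicate logic all of whose substitution instances are theorems of $T$. In Heyting arithmetic nothing new appears. By work of de Jongh \cite{deJongh} and Leivant \cite{Leivant}, its first-order logic is intuitionistic first-order logic $\IQC$; van Oosten \cite{vanOosten} gave a semantic proof.

For set theories the answer depends on the axioms. Iemhoff and Passmann \cite{IP21} proved that $\QL(\IKP)=\IQC$ for intuitionistic Kripke-Platek set theory. Carl, Galeotti and Passmann \cite{CGP} developed realisability by Ordinal Turing Machines and applied it to the admissible rules of $\IKP$. Passmann \cite{PassmannCZF} then used transfinite realisability to show that $\QL(\CZF)=\IQC$. These results stop short of full separation, a scheme that Ordinal Turing Machines do not realise \cite{CGP}.

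They have to stop there. Friedman and \v{S}\v{c}edrov \cite{FS} showed in 1986 that extensionality, pairing, finite union and separation already produce laws outside $\IQC$. So $\QL(\IZF)$ lies strictly between intuitionistic and classical logic, although the propositional logic of $\IZF$ is intuitionistic \cite{PassmannIZF}. Which logic is it? This is \cite[Question 65]{IP21}. The survey \cite{IP23} asks it again for every theory to which the theorem of Friedman and \v{S}\v{c}edrov applies. Even the existence of a recursive axiomatisation is not evident, since the definition of $\QL(\IZF)$ gives only a $\Pi^0_2$ bound.

We answer the question for $\IZF$ and for all its subtheories that contain these four axioms. They all have the same first-order logic, namely the set of purely logical theorems of an explicit calculus $\Cs$ (Definition~\ref{def:C} and Theorem~\ref{thm:main}). The calculus says that an object can be defined by cases according to whether a negated formula holds, and that the result depends only on the truth value of that formula. Thus the mechanism discovered by Friedman and \v{S}\v{c}edrov accounts for all the logical laws of $\IZF$.

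Soundness is immediate. For completeness we construct a Heyting-valued model of $\IZF$, and there are three obstacles. First, such a model allows definition by cases on every regular truth value, including the values created by completing a Lindenbaum algebra. We show that these values can be added to $\Cs$ conservatively. Second, over $\ZFC$ it allows infinitely many cases, which validates unwanted laws such as $\neg\neg\exists x P(x)\to\exists x\neg\neg P(x)$. We exclude this by working over a model without choice. Third, substitutions may not use parameters, so the intended truth values must be made definable, without creating further case distinctions. We arrange that a certain generic set is present exactly where a given truth value fails.

Several ingredients are borrowed. The canonical algebraic model follows Rasiowa and Sikorski \cite{RS}, the choiceless model is of Feferman's type \cite{Feferman}, and the translation in Section~\ref{sec:hv} is a form of Friedman's \cite{Friedman73,Friedman78}. Coding atomic propositions by independent definable features is the usual strategy for theorems of de Jongh's kind. Forcing was used for this purpose in \cite{IP21,PassmannIZF}.

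Section~\ref{sec:prelim} collects the background. Section~\ref{sec:calculus} introduces the calculus, proves it sound and builds its canonical model. Section~\ref{sec:define} contains the set-theoretic construction. In Section~\ref{sec:main} we combine the two and draw some consequences.

\section{Preliminaries}\label{sec:prelim}

We reason in $\ZFC$ and speak of generic extensions as the customary shorthand for Boolean values. In Section~\ref{sec:main} we also assume that $\ZF$ is \emph{$\Sigma_1$-sound}, that is, proves no false $\Sigma^0_1$-sentence. This holds if there is an inaccessible cardinal. Some assumption is needed, because the logic of an inconsistent theory contains every sentence.

\subsection{Logics of Set Theories}

The language $\Lo$ of predicate logic has predicate symbols $P_0,P_1,\dots$, infinitely many of each arity. As in \cite{IP23}, it has neither equality nor function symbols. A \emph{substitution} $\tau$ assigns to each $k$-ary predicate symbol a formula of set theory with free variables among $x_1,\dots,x_k$. The instance $\phi^\tau$ is obtained by replacing the atomic formulas of $\phi$ accordingly; the quantifiers range over all sets. If further free variables are permitted, we speak of a substitution \emph{with parameters}. For a set theory $T$, put
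\[
 \QL(T)=\{\phi \mid \phi\text{ is an $\Lo$-sentence and } T\vdash\phi^\tau\text{ for every substitution }\tau\}.
\]

The theory $\IZF$ has intuitionistic logic and the axioms of extensionality, pairing, union, infinity, power set, separation, collection and $\in$-induction. We write $\FS$ for its fragment consisting of extensionality, pairing, binary union and separation.

\subsection{Heyting-Valued Models}\label{sec:hv}

An element $f$ of a Heyting algebra is \emph{regular} if $f=\neg\neg f$. The MacNeille completion of a Heyting algebra $A$ is a complete Heyting algebra in which every element is a join of elements of $A$. The inclusion of $A$ preserves implication and all existing joins and meets \cite{HB,RS}. By a \emph{complete subalgebra} of a complete Heyting algebra we mean a subset closed under implication and under arbitrary joins and meets.

Let $K$ be a complete Heyting algebra. A \emph{$K$-name} is a set of pairs $(b,f)$, where $b$ is a $K$-name and $f\in K$. The class $\Ve^K$ of names, the values $\bv{\chi}^K$ and the canonical names $\check x$ are defined as for Boolean algebras \cite{Bell,Grayson}. In particular, $\check\omega$ denotes the natural numbers, and
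\[
 \bv{\forall v\in a\,\chi(v)}=\bigwedge_{(b,f)\in a}\bigl(f\to\bv{\chi(b)}\bigr),\qquad
 \bv{\exists v\in a\,\chi(v)}=\bigvee_{(b,f)\in a}\bigl(f\wedge\bv{\chi(b)}\bigr).
\]

\begin{theorem}[Grayson \cite{Grayson}]\label{thm:grayson}
If $\IZF$ proves the sentence $\chi$, then $\ZF$ proves that $\bv{\chi}^K=1$ for every complete Heyting algebra $K$.
\end{theorem}

For $r\in K$, let $j_rf=(f\to r)\to r$ and $K_r=\{f\in K\mid j_rf=f\}$. This is a complete Boolean algebra with least element $r$. Its meets and implication are those of $K$, and its joins are obtained by applying $j_r$ to the joins of $K$. The algebra $K_0$ consists of the regular elements.

The models $\Ve^{K_r}$ can be described inside $\Ve^K$. For a variable $z$, abbreviate $(\psi\to\emptyset\in z)\to\emptyset\in z$ by $j_z\psi$. By $\in$-recursion, $\IZF$ defines a relation $=_z$ such that
\[
 x=_zy\ \leftrightarrow\ (\forall v\in x\ j_z\,\exists w\in y\ v=_zw)\wedge(\forall w\in y\ j_z\,\exists v\in x\ v=_zw).
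\]
Let $x\in_zy$ stand for $j_z\,\exists w\in y\ x=_zw$. Given a formula $\chi$ of set theory, obtain $\chi^z$ by replacing $=$, $\in$ and $\bot$ with $=_z$, $\in_z$ and $\emptyset\in z$, and by prefixing $j_z$ to every disjunction and existential quantifier. For a $K$-name $a$, define $a^r=\{(b^r,j_rf)\mid(b,f)\in a\}$.

\begin{lemma}[$\ZF$]\label{lem:translation}
If $z,a_1,\dots,a_k$ are $K$-names and $\bv{\emptyset\in z}^K=r$, then
\[
 \bv{\chi^z(a_1,\dots,a_k)}^K=\bv{\chi(a_1^r,\dots,a_k^r)}^{K_r}.
\]
\end{lemma}
\begin{proof}
We have $f\to j_rg=j_rf\to j_rg$ and $j_r\bigvee_i(f_i\wedge g_i)=j_r\bigvee_i(j_rf_i\wedge g_i)$. Hence evaluating the equation for $=_z$ gives the recursion that defines equality in $\Ve^{K_r}$. The atomic cases follow by induction on names. The connectives are handled by the description of the operations of $K_r$. For the quantifiers, note that $a\mapsto a^r$ maps the $K$-names onto the $K_r$-names, since it fixes the latter.
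\end{proof}

\subsection{Fresh Sets}

Let $\kappa$ be an uncountable regular cardinal of $\Le$. Adopting the terminology of Hamkins \cite{Hamkins}, we call $y\subseteq\kappa$ a \emph{fresh subset of $\kappa$} if $y\notin\Le$ but $y\cap\eta\in\Le$ for all $\eta<\kappa$. This notion is absolute between inner models containing $y$. A fresh subset of $\kappa$ is unbounded in $\kappa$, and so it determines $\kappa$. The generic set for the Cohen forcing $\Add(\kappa,1)$ of $\Le$ is fresh. The next lemma is standard.

\begin{lemma}\label{lem:fresh}
Suppose that, in $\Le$, the poset $\mathbb S$ has size less than $\kappa$ and every descending sequence of length at most $\kappa$ in $\mathbb U$ has a lower bound. Then forcing with $\mathbb S\times\mathbb U$ over $\Le$ adds no fresh subset of $\kappa$.
\end{lemma}
\begin{proof}
Since $\mathbb U$ adds no subsets of $\kappa\times\mathbb S$, every $y\subseteq\kappa$ in the extension has an $\mathbb S$-name $\dot y\in\Le$. Suppose that all proper initial segments of $y$ are constructible. For each $\eta<\kappa$, some condition in the $\mathbb S$-generic filter decides $\dot y\cap\eta$. As $\mathbb S$ preserves the regularity of $\kappa$, one condition does so for unboundedly many $\eta$. Hence $y\in\Le$.
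\end{proof}

\section{A Calculus for Definition by Cases}\label{sec:calculus}

\subsection{The Calculus and its Soundness}

\begin{definition}\label{def:C}
Extend $\Lo$ by equality, a constant $0$, binary operations $+$ and $\cdot$, and a unary predicate $\Tr$. The calculus $\Cs$ is intuitionistic first-order logic with equality in this language, together with the universal closures of the following axioms.
\begin{enumerate}[label=(C\arabic*)]
\item $(x+y)+z=x+(y+z)$, \quad $x+y=y+x$, \quad $x+0=x$;
\item $\Tr(y)\to x\cdot y=x$, \quad $\neg\Tr(y)\to x\cdot y=0$;
\item $(\Tr(y)\leftrightarrow\Tr(y'))\to x\cdot y=x\cdot y'$;
\item $\exists y\,(\Tr(y)\leftrightarrow\neg\theta)$, for every formula $\theta$ in which $y$ is not free.
\end{enumerate}
\end{definition}

If $\Tr(t)\leftrightarrow\neg\theta$ and $\Tr(t')\leftrightarrow\neg\neg\theta$, then $x\cdot t+y\cdot t'$ is an object that equals $x$ if $\neg\theta$ and equals $y$ if $\neg\neg\theta$.

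\begin{proposition}[Soundness]\label{prop:sound}
If $\phi$ is an $\Lo$-sentence and $\Cs\vdash\phi$, then $\FS\vdash\phi^\tau$ for every substitution $\tau$, with or without parameters.
\end{proposition}
\begin{proof}
Interpret the symbols of $\Lo$ by $\tau$. Read $0$ as $\emptyset$, $+$ as $\cup$, $\Tr(y)$ as $\emptyset\in y$, and $x\cdot y$ as $\{v\in x\mid\emptyset\in y\}$. Extensionality gives (C1)--(C3). The set $\{v\in\{\emptyset\}\mid\neg\theta\}$ witnesses (C4).
\end{proof}

\begin{remark}
Applying the definition by cases above to $x$ and $y$ with $P(x)$ and $\neg P(y)$ shows that $\Cs$ proves
\[
 \forall x(P(x)\vee\neg P(x))\wedge\exists xP(x)\wedge\exists x\neg P(x)\ \to\ \neg Q\vee\neg\neg Q.
\]
This sentence fails on the three-element fork with a constant two-element domain. So we recover the theorem of Friedman and \v{S}\v{c}edrov \cite{FS}.
\end{remark}

\subsection{A Canonical Model}

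For the rest of this section assume $\mathsf{GCH}$, and let $R$ be the power set of $\omega$. We use the $\aleph_1$ elements of $R$ as new constants.

\begin{definition}
A \emph{mixture} over a Heyting algebra $H$ is a function $u$ from $R$ to the regular elements of $H$ such that $u(c)\wedge u(d)=0$ for $c\neq d$, and $u(c)=0$ for all but finitely many $c$. For mixtures $u$ and $v$, put
\[
 (u\approx v)=\bigwedge_{c\in R}\bigl(u(c)\leftrightarrow v(c)\bigr).
\]
\end{definition}

A mixture describes an object that equals $c$ in the case $u(c)$. Our aim is a model of the following kind. Its quantifiers are evaluated as meets and joins over all mixtures.

\begin{proposition}\label{prop:canonical}
There are a complete Heyting algebra $H$ of size at most $\aleph_2$, with at most $\aleph_1$ regular elements, and an $H$-valued $\Lo$-structure $\|\cdot\|$ on the set of all mixtures over $H$, such that:
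\begin{enumerate}
\item $\bigwedge_i(u_i\approx v_i)\wedge\|P(u_1,\dots,u_k)\|\leq\|P(v_1,\dots,v_k)\|$ for every predicate symbol $P$;
\item for every $\Lo$-sentence $\phi$, we have $\|\phi\|=1$ if and only if $\Cs\vdash\phi$.
\end{enumerate}
\end{proposition}

Write $[\theta]$ for the class of a sentence $\theta$ in the Lindenbaum algebra of $\Cs$ with constants from $R$. Let $B_0$ be the Boolean algebra of regular elements of this algebra, and let $B$ be the completion of $B_0$. Call $b\in B$ \emph{$c$-free} if it is a join of elements of $B_0$ represented by sentences that do not contain the constant $c$.

\begin{lemma}\label{lem:B}
\leavevmode
\begin{enumerate}
\item The algebra $B$ has size at most $\aleph_1$, and each $b\in B$ is $c$-free for all but countably many $c$.
\item The $c$-free elements form a complete subalgebra of $B$. If $\exists_cb$ denotes the least $c$-free element above $b$, then $\exists_c$ preserves joins. If $[\theta(c)]\in B_0$ and $c$ does not occur in $\theta(x)$, then $\exists_c[\theta(c)]=[\neg\neg\exists x\,\theta(x)]$.
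\end{enumerate}
\end{lemma}
\begin{proof}
For (i), it suffices to show that antichains of $B_0$ are countable, for then each $b\in B$ is a countable join of elements of $B_0$. Consider uncountably many non-zero elements of $B_0$. By the $\Delta$-system lemma, two of them have the form $[\theta(\bar e,\bar c)]$ and $[\theta(\bar e,\bar d)]$, where all constants are displayed and the three lists are disjoint. They are compatible: substituting $\bar c$ for $\bar d$ in a refutation of their conjunction would refute $\theta(\bar e,\bar c)$.

For (ii), let $a=[\theta(c)]\in B_0$ and $a'=[\neg\neg\exists x\,\theta(x)]$, so that $a\leq a'$. If $e\in B_0$ has a representative without $c$ and $a\wedge e=0$, then $a'\wedge e=0$ by generalisation on $c$. The same therefore holds for every $c$-free $b$ in place of $e$. It follows that $\neg b=\bigvee\{a'\mid a\in B_0,\ a\wedge b=0\}$ is $c$-free. So the $c$-free elements are closed under complements as well as joins, and $a'$ is the least of them above $a$. Being a left adjoint, $\exists_c$ preserves joins.
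\end{proof}

In particular, $\exists_c$ maps $B_0$ into $B_0$, and every $c$-free element of $B_0$ has a representative without $c$. We now add all elements of $B$ to the language.

\begin{definition}
An \emph{approximation} is a Boolean homomorphism $h$ from a finite subalgebra $F$ of $B$ into $B_0$ that is the identity on $F\cap B_0$.

An \emph{extended formula} may contain, besides the symbols of $\Cs$ and the constants from $R$, a propositional constant $\ul b$ for each $b\in B$. If these $b$ lie in the domain of $h$, then $\theta^h$ results from $\theta$ by replacing each $\ul b$ with a sentence representing $h(b)$. This is well defined up to equivalence in $\Cs$.

The theory $\Cs^+$ consists of the extended sentences $\theta$ for which there is a finite $F_0\subseteq B$ such that $\Cs\vdash\theta^h$ for every approximation $h$ whose domain includes $F_0$.
\end{definition}

The restriction of an approximation to a subalgebra is again an approximation. Moreover, every finite subalgebra $F$ is the domain of one. To see this, choose for each atom $a$ of $F\cap B_0$ one atom of $F$ below $a$ and send it to $a$, and send all remaining atoms of $F$ to $0$.

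\begin{lemma}\label{lem:Cplus}
\leavevmode
\begin{enumerate}
\item The theory $\Cs^+$ is closed under intuitionistic consequence and contains the axioms of $\Cs$, including \textup{(C4)} for extended formulas. It is conservative over $\Cs$.
\item The map sending $b$ to the class of $\ul b$ is an isomorphism from $B$ onto the algebra of regular elements of the Lindenbaum algebra of $\Cs^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing propositional constants with sentences preserves derivations and instances of (C4). Conservativity holds because approximations exist on every finite subalgebra. This proves (i).

Since approximations are homomorphisms fixing the elements of $B_0$, the theory $\Cs^+$ contains
\[
 \ul{b\wedge b'}\leftrightarrow\ul b\wedge\ul{b'},\qquad
 \ul{\neg b}\leftrightarrow\neg\ul b,\qquad
 \ul{[\theta]}\leftrightarrow\theta\quad\text{for }[\theta]\in B_0.
\]
So the map in (ii) is a Boolean homomorphism into the regular elements. If $b\neq0$, choose a non-zero $a\in B_0$ below $b$. Then $h(b)\geq a$ whenever $h$ is defined on $a$ and $b$, so $\Cs^+\nvdash\neg\ul b$. Thus the map is injective.

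For surjectivity, let $\theta$ be an extended sentence. Let $v_1,\dots,v_m$ be the atoms of the algebra generated by the elements of $B$ that occur in $\theta$. Obtain $\theta_i$ from $\theta$ by replacing $\ul b$ with $\top$ if $v_i\leq b$, and with $\bot$ otherwise. Then $\Cs^+$ proves $\ul{v_i}\to(\theta\leftrightarrow\theta_i)$ and $\neg\neg\bigvee_i\ul{v_i}$. Hence it proves $\neg\neg\theta\leftrightarrow\ul b$ for $b=\bigvee_i(v_i\wedge[\neg\neg\theta_i])$.
\end{proof}

Call a constant $c$ \emph{new} for an extended formula $\theta$ if $c$ does not occur in $\theta$ and every $b\in B$ occurring in $\theta$ is $c$-free. By Lemma~\ref{lem:B}, all but countably many constants are new for $\theta$. The next lemma is the key step: the elements of $B$ impose no hidden constraints on new constants.

\begin{lemma}\label{lem:generic}
If $c$ is new for $\theta(x)$ and $\Cs^+\vdash\theta(c)$, then $\Cs^+\vdash\forall x\,\theta(x)$.
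\end{lemma}
\begin{proof}
Choose a finite subalgebra $F'$ of $B$, containing the elements that occur in $\theta$, such that $\Cs\vdash\theta^{h'}(c)$ for every approximation $h'$ with domain $F'$. Let $F$ be generated by the $c$-free elements of $F'$ and the elements $\exists_cv$, where $v$ is an atom of $F'$. Then $F$ is finite and all its elements are $c$-free. It suffices to show that $\Cs\vdash\forall x\,\theta^h(x)$ for every approximation $h$ with domain $F$.

We may assume that the values of $h$ are $c$-free. Indeed, choose representatives for these values, avoiding $c$ in those that belong to $F\cap B_0$. Take a constant $d$ that occurs neither in these representatives nor in $\theta$. Interchanging $c$ and $d$ turns $h$ into an approximation with $c$-free values, and it does not affect the provability of $\forall x\,\theta^h(x)$.

Let $a$ be an atom of $F'\cap B_0$, and let $v_1,\dots,v_m$ be the atoms of $F'$ below $a$. The element $\exists_ca=\bigvee_i\exists_cv_i$ lies in $F\cap B_0$, so
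\[
 a\leq\exists_ca=h(\exists_ca)=\bigvee_ih(\exists_cv_i).
\]
Consequently the elements
\[
 h'(v_i)=a\wedge h(\exists_cv_i)\wedge\neg\bigvee_{l<i}h(\exists_cv_l)
\]
are pairwise disjoint and have join $a$. Doing this for every $a$ defines an approximation $h'$ with domain $F'$.

Let $b\in F'$ be $c$-free. Every atom $v\leq b$ of $F'$ satisfies $\exists_cv\leq b$, and so $h'(v)\leq h(\exists_cv)\leq h(b)$. Thus $h'(b)\leq h(b)$. The same applies to $\neg b$, so $h'(b)=h(b)$. It follows that $\theta^{h'}$ and $\theta^h$ are equivalent, whence $\Cs\vdash\theta^h(c)$. As $\theta^h(x)$ can be written without $c$, we conclude that $\Cs\vdash\forall x\,\theta^h(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:canonical}]
Let $A$ be the Lindenbaum algebra of $\Cs^+$; in this proof, square brackets denote classes in $A$. Let $H$ be the MacNeille completion of $A$. Then $|A|\leq\aleph_1$ and $|H|\leq\aleph_2$. By Lemma~\ref{lem:Cplus}, we may identify $B$ with the regular elements of $A$.

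The algebra $H$ has no further regular elements. For if $f=\bigvee_ia_i$ with $a_i\in A$, then $\neg f=\bigwedge_i\neg a_i$. Let $b$ be the meet of the $\neg a_i$ in the complete algebra $B$. Any lower bound $a\in A$ of these elements satisfies $a\leq\neg\neg a\leq b$. So $b$ is also their meet in $A$, and hence in $H$. Thus $\neg f=b\in B$.

Let $u$ be a mixture, and let $c_1,\dots,c_k$ be distinct constants outside which $u$ vanishes. By (C3) and (C4), $\Cs^+$ proves that exactly one $x$ satisfies
\[
 \exists y_1\dots\exists y_k\Bigl(\bigwedge_i\bigl(\Tr(y_i)\leftrightarrow\ul{u(c_i)}\bigr)\wedge x=c_1\cdot y_1+\dots+c_k\cdot y_k\Bigr),
\]
where an empty sum is $0$. By (C1) and (C2), this $x$ does not depend on the choice of the list. We denote it by the definite description $m_u$, which can be eliminated in the usual way. Using a common list for $u$ and $v$, we obtain from (C3) that $(u\approx v)\leq[m_u=m_v]$. If $u(c)=1$, then $\Cs^+\vdash m_u=c$.

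Define $\|P(u_1,\dots,u_k)\|=[P(m_{u_1},\dots,m_{u_k})]$. Then (i) holds. We claim that
\[
 \|\psi(u_1,\dots,u_k)\|=[\psi(m_{u_1},\dots,m_{u_k})]
\]
for every $\Lo$-formula $\psi$. Only the quantifier steps of the induction need an argument. Let $\theta(x)$ be an extended formula. Clearly $[\forall x\,\theta]\leq[\theta(m_u)]$ for all $u$. Suppose that $[\gamma]\leq[\theta(m_u)]$ for all $u$. Then $\Cs^+\vdash\gamma\to\theta(c)$ for all constants $c$. Taking $c$ new for $\gamma\to\theta(x)$, Lemma~\ref{lem:generic} gives $[\gamma]\leq[\forall x\,\theta]$. So $[\forall x\,\theta]$ is the meet of the $[\theta(m_u)]$ in $A$, and hence in $H$. The same argument with $\theta(x)\to\gamma$ shows that $[\exists x\,\theta]$ is their join.

This proves the claim, and (ii) follows because $\Cs^+$ is conservative over $\Cs$.
\end{proof}

\section{Defining Truth Values without Parameters}\label{sec:define}

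Our ground model is now $\Le$. The set $R$, all cardinals and all forcing notions are those of $\Le$. Fix in $\Le$ a non-trivial complete Heyting algebra $H$ of size at most $\aleph_2$ and an arbitrary family $(p_c)_{c\in R}$ of elements of $H$. We shall build a model of $\IZF$ in which the map $c\mapsto p_c$ is definable.

If $c$ is the $\alpha$-th element of $R$ in the canonical well-ordering of $\Le$, put
\[
 \mu_c=\aleph_{\omega\cdot(\alpha+1)+1},\qquad\kappa_c=\aleph_{\omega_1+\omega+\alpha+1}.
\]
These cardinals are regular in $\Le$. They are definable from $c$ by the same formulas in every model considered below. The $\mu_c$ will record truth values, and the $\kappa_c$ will provide representatives for individuals.

\subsection{The Algebra}

Let $\mathbb Q$ be the full-support product of the posets $\Add(\mu_c,1)$ for $c\in R$, with generic sets $g_c\subseteq\mu_c$. Let $\mathbb Q^c$ be the product with the factor at $c$ omitted. By $\mathsf{GCH}$, the product of the factors below $\mu_c$ has size less than $\mu_c$. The product of the factors above $\mu_c$ is closed under descending sequences of length $\mu_c$.

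The poset $\mathbb Q$ adds no subsets of $H$, so $H$ remains a complete Heyting algebra in its extensions. Let $O$ be the set of $\mathbb Q$-names for elements of $H$, modulo forced equality. Put $f\leq f'$ if this inequality is forced. Then $O$ is a complete Heyting algebra whose operations are computed in the generic extension, and $|O|\leq\aleph_{\omega_1+2}$. The $\mathbb Q^c$-names form a complete subalgebra $O^c$ of $O$. We identify $H$ with the complete subalgebra of canonical names. Define
\[
 K=\{f\in O\mid f\wedge p_c\in O^c\text{ for every }c\in R\}.
\]
Informally, a truth value in $K$ may depend on $g_c$ only where $p_c$ fails.

\begin{lemma}\label{lem:K}
The set $K$ is a complete subalgebra of $O$ and contains $H$. For every mixture $v$ over $K$,
\[
 \bigvee\{v\approx u\mid u\text{ is a mixture over }H\}=1.
\]
\end{lemma}
\begin{proof}
Clearly $H\subseteq K$. The closure properties follow from the identities
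\begin{gather*}
 p\wedge\bigvee_if_i=\bigvee_i(p\wedge f_i),\qquad
 p\wedge\bigwedge_if_i=p\wedge\bigwedge_i(p\wedge f_i),\\
 p\wedge(f\to f')=p\wedge\bigl((p\wedge f)\to(p\wedge f')\bigr).
\end{gather*}
In any $\mathbb Q$-extension, the values of the names $v(c)$ form a mixture $u$ over $H$. Being finitely supported, $u$ belongs to $\Le$. The name $v\approx u$ has value $1$ in that extension, and hence so does the displayed join.
\end{proof}

\begin{lemma}\label{lem:tags}
Let $c\in R$ and $p=p_c$.
\begin{enumerate}
\item For every $r\in K$, the algebra $K_{p\to r}$ forces over $\Le$ that $\mu_c$ has no fresh subset.
\item The algebra $K_p$ forces over $\Le$ that $\mu_c$ has a fresh subset.
\end{enumerate}
\end{lemma}
\begin{proof}
Both statements hold vacuously for a one-element algebra, so we ignore that case.

For (i), let $s=p\to r$. If $f\in K$, then $p\to f=p\to(p\wedge f)$ belongs to $O^c$. This applies to $s$. It also applies to every $f\in K_s$, because
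\[
 f=(f\to s)\to(p\to r)=p\to((f\to s)\to r).
\]
So $K_s$ is a complete subalgebra of the Boolean algebra $(O^c)_s$. The latter consists of the $\mathbb Q^c$-names for elements of $H_s$. It is therefore the algebra of the two-step iteration of $\mathbb Q^c$ and $H_s$, taken over the conditions that force $s\neq1$. The conditions deciding the value of $s$ are dense. Hence each of its generic extensions is an extension by $\mathbb Q^c\times H_q$ for some $q\in H$. This product splits into a part of size less than $\mu_c$ and a part closed under descending sequences of length $\mu_c$. Lemma~\ref{lem:fresh} shows that it adds no fresh subset of $\mu_c$, and so neither does the subalgebra $K_s$.

For (ii) and $i<\mu_c$, let $f_i\in O$ have value $1$ if $i\in g_c$, and value $p$ otherwise. Then $f_i\wedge p=p$, and $f_i\in O^d$ for all $d\neq c$. So $f_i\in K$, and in fact $f_i\in K_p$. Now $K_p$ is a complete subalgebra of $O_p$, which is the algebra of the iteration of $\mathbb Q$ and $H_p$. In $O_p$, the element $f_i$ is the Boolean value of ``$i\in g_c$''. Thus the $K_p$-name $\{(\check\imath,f_i)\mid i<\mu_c\}$ denotes $g_c$, which is fresh.
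\end{proof}

\subsection{The Ground Model}

Let $\mathbb P$ be the finite-support product of the posets $\Add(\kappa_c,1)$ for $c\in R$, with generic sets $e_c\subseteq\kappa_c$. Consider the group of automorphisms of $\mathbb P$ that flip bits. Give it the filter generated by the subgroups that leave a given finite set of factors untouched. Let $\We$ be the resulting symmetric extension of $\Le$ (see \cite{Feferman} and \cite[Chapter 5]{Jech}). It satisfies $\ZF$ and contains each $e_c$. Moreover:
\begin{equation}\label{eq:support}
 \text{every subset of $\Le$ in $\We$ belongs to $\Le[e_c\mid c\in F]$ for some finite $F\subseteq R$.}
\end{equation}
Indeed, suppose that a name for such a set is fixed by all flips outside $F$. If a condition forces some $\check x$ into the set, then by homogeneity so does its restriction to $F$.

By \eqref{eq:support} and the closure of the factors, $\We$ has no new subsets of any constructible set of size at most $\aleph_{\omega_1+2}$. So $H$, $K$ and the $K_r$ remain complete in $\We$. Also, every function from $\mu_c$ to $K_r$ in $\We$ is constructible. Forcing with $K_r$ over $\We$ therefore adds the same subsets of $\mu_c$ as it does over $\Le$, and Lemma~\ref{lem:tags} holds over $\We$ too.

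From now on, all names and truth values are formed in $\We$.

\begin{lemma}\label{lem:finite}
For every $K_0$-name $a$, there are only finitely many $c\in R$ such that
\[
 \bv{a\text{ is a fresh subset of }\check\kappa_c}^{K_0}\neq0.
\]
\end{lemma}
\begin{proof}
Let $\lambda=\sup_c\kappa_c$. By \eqref{eq:support}, the function $i\mapsto\bv{\check\imath\in a}^{K_0}$ on $\lambda$ belongs to $\Le[e_d\mid d\in F]$ for some finite $F$. Let $G$ be $K_0$-generic over $\We$. Then $a^G\cap\lambda$ belongs to $\Le[e_d\mid d\in F][G]$, which is an extension of $\Le$ by $K_0\times\prod_{d\in F}\Add(\kappa_d,1)$. If $c\notin F$, then Lemma~\ref{lem:fresh} applies to this product at $\kappa_c$. So $a^G$ is not a fresh subset of $\kappa_c$.
\end{proof}

\subsection{Three Formulas}

Fix formulas of classical set theory, without parameters, that express the following:
\begin{align*}
 \rho(y,x)&:\quad x\text{ is a constructible subset of $\omega$ and $y$ is a fresh subset of }\kappa_x;\\
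 \nu(x)&:\quad x\text{ is a constructible subset of $\omega$ and $\mu_x$ has no fresh subset}.
\end{align*}
Using the translation from Section~\ref{sec:hv}, define
\begin{align*}
 \Rep(y,x)&:\equiv\ \rho^{\emptyset}(y,x),\\
 \Real(x)&:\equiv\ x\subseteq\omega\ \wedge\ \forall n\in\omega\,(n\in x\vee n\notin x)\ \wedge\ \exists y\,\Rep(y,x),\\
 \Tag(x)&:\equiv\ \forall z\,\nu^z(x).
\end{align*}
These formulas do not depend on $H$ or on the family $(p_c)$. Below, $\bv{\cdot}$ without a superscript means $\bv{\cdot}^K$. For a $K$-name $a$, define $\hat a\colon R\to K$ by $\hat a(c)=\bv{\Rep(a,\check c)}$.

\begin{theorem}\label{thm:define}
The following hold in $\We$.
\begin{enumerate}
\item For every $K$-name $a$, the function $\hat a$ is a mixture over $K$. Every mixture over $H$ is of the form $\hat a$.
\item For every $K$-name $a$, we have $\bv{\Real(a)}=\bigvee_{c\in R}\bv{a=\check c}$.
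\item For every $c\in R$, we have $\bv{\Tag(\check c)}=p_c$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Lemma~\ref{lem:translation}, $\hat a(c)$ is the value in $K_0$ of ``$a^0$ is a fresh subset of $\check\kappa_c$''. These values are regular. They are pairwise disjoint because a fresh set determines its cardinal. By Lemma~\ref{lem:finite}, almost all of them vanish.

Given a mixture $u$ over $H$, put
\[
 a=\{(\check\imath,u(c))\mid u(c)\neq0,\ i\in e_c\}.
\]
This name uses only finitely many of the $e_c$, so it belongs to $\We$, and $a^0=a$. In $\Ve^{K_0}$ it denotes $e_c$ below $u(c)$, and it denotes $\emptyset$ below the complement of the join of the $u(c)$. Hence $\hat a=u$.

(ii) We have $\bv{\Rep(\check e_c,\check c)}=1$, and so $\bv{\Real(\check c)}=1$. This gives one inequality. For the other, fix a name $b$ and let
\[
 f=\bv{a\subseteq\omega\wedge\forall n\in\omega\,(n\in a\vee n\notin a)\wedge\Rep(b,a)}.
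\]
We must show that $f\leq\bigvee_c\bv{a=\check c}$. Put $a_n=\bv{\check n\in a}$. Below $f$, the name $a$ equals $\{(\check n,a_n)\mid n\in\omega\}$, so we may assume that it is this name. For $c\in R$, let
\[
 d_c=\bv{a^0=\check c}^{K_0}=\bigwedge_{n\in c}\neg\neg a_n\wedge\bigwedge_{n\notin c}\neg a_n.
\]
Since $f\leq a_n\vee\neg a_n$ for every $n$, we have $f\wedge d_c\leq\bv{a=\check c}$.

The statement $\rho(b^0,a^0)$ implies that $a^0$ is a constructible real. Applying Lemma~\ref{lem:finite} to $b^0$, we therefore find a finite $F\subseteq R$ such that $f\leq\neg\neg\bigvee_{c\in F}d_c$. Choose $N\in\omega$ so that the sets $c\cap N$ for $c\in F$ are distinct. Then $f$ is the join of the elements
\[
 f_t=f\wedge\bigwedge_{n\in t}a_n\wedge\bigwedge_{n\in N\setminus t}\neg a_n\qquad(t\subseteq N).
\]
We have $f_t\wedge d_c=0$ unless $c\cap N=t$. If no $c\in F$ satisfies $c\cap N=t$, then $f_t=0$. Otherwise exactly one does, and for this $c$ we get $f_t\leq\neg\neg d_c=d_c$. Thus $f_t\leq\bv{a=\check c}$, as required.

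(iii) Write $p=p_c$. For $r\in K$, let $z_r=\{(\emptyset,r)\}$ and $t_r=\bv{\nu^{z_r}(\check c)}$. By Lemma~\ref{lem:translation},
\[
 t_r=\bv{\nu(\check c)}^{K_r}\qquad\text{and}\qquad\bv{\Tag(\check c)}=\bigwedge_{r\in K}t_r.
\]
By Lemma~\ref{lem:tags}(ii), $t_p$ is the least element of $K_p$, which is $p$. By Lemma~\ref{lem:tags}(i), $t_{p\to r}=1$ for every $r$. Since $p\leq\bv{z_r=z_{p\to r}}$, it follows that $p\leq t_r$ for every $r$. So the meet is $p$.
\end{proof}

\section{Proof-Theoretic Application: The First-Order Logic of IZF}\label{sec:main}

In this section we assume that $\ZF$ is $\Sigma_1$-sound. For $n\in\omega$ and $s_1,\dots,s_k\subseteq\omega$, put
\[
 \langle n,s_1,\dots,s_k\rangle=\{2^n3^k\}\cup\{5^i7^m\mid1\leq i\leq k,\ m\in s_i\}.
\]
This coding is injective, is definable in $\IZF$, and commutes with the formation of canonical names. Let
\[
 \Code(s,y):\equiv\ \Real(s)\wedge\forall x\,\bigl(\Real(x)\to(\Rep(y,x)\leftrightarrow\Tag(\langle0,s,x\rangle))\bigr).
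\]
Let $\sigma$ be the substitution that assigns to each symbol $P_n$, of arity $k$, the formula
\[
 \exists s_1\dots\exists s_k\Bigl(\bigwedge_{i=1}^k\Code(s_i,x_i)\wedge\Tag(\langle n+1,s_1,\dots,s_k\rangle)\Bigr).
\]
It has no parameters.

\begin{theorem}\label{thm:main}
For every $\Lo$-sentence $\phi$, the following are equivalent:
\begin{enumerate}
\item $\Cs\vdash\phi$;
\item $\FS\vdash\phi^\tau$ for every substitution $\tau$, with or without parameters;
\item $\phi\in\QL(\IZF)$;
\item $\IZF\vdash\phi^\sigma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:sound} shows that (i) implies (ii). The implications from (ii) to (iii) and from (iii) to (iv) are trivial. It remains to derive (i) from (iv).

Working in $\Le$, take $H$ and $\|\cdot\|$ from Proposition~\ref{prop:canonical}. There are at most $\aleph_1$ mixtures over $H$, so we can list them as $(u_s)_{s\in R}$. Put
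\[
 p_{\langle0,s,c\rangle}=u_s(c),\qquad p_{\langle n+1,s_1,\dots,s_k\rangle}=\|P_n(u_{s_1},\dots,u_{s_k})\|,
\]
where $k$ is the arity of $P_n$, and put $p_c=0$ for all other $c\in R$. Form $K$ and $\We$ as in Section~\ref{sec:define}. In the rest of the proof, $u$ and $v$ range over mixtures over $H$.

By parts (ii) and (iii) of Theorem~\ref{thm:define}, we have $\bv{\Code(\check s,a)}=(\hat a\approx u_s)$, and therefore
\begin{equation}\label{eq:atomic}
 \bv{P^\sigma(a_1,\dots,a_k)}=\bigvee_{v_1,\dots,v_k}\Bigl(\bigwedge_i(\hat a_i\approx v_i)\wedge\|P(v_1,\dots,v_k)\|\Bigr).
\end{equation}
We claim that, for every $\Lo$-formula $\psi$, all names $\bar a$ and all mixtures $\bar u$,
\begin{equation}\label{eq:transfer}
 \bigwedge_i(\hat a_i\approx u_i)\ \leq\ \bigl(\bv{\psi^\sigma(\bar a)}\leftrightarrow\|\psi(\bar u)\|\bigr).
\end{equation}
As $H$ is a complete subalgebra of $K$, the values $\|\cdot\|$ can be computed in either algebra. Denote the left side of \eqref{eq:transfer} by $e$, and argue by induction on $\psi$.

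For atomic $\psi$, use \eqref{eq:atomic}, the inequality $(\hat a_i\approx u_i)\wedge(\hat a_i\approx v_i)\leq(u_i\approx v_i)$, and Proposition~\ref{prop:canonical}(i). The connectives are immediate.

Consider $\forall y\,\psi$. Given $v$, Theorem~\ref{thm:define}(i) provides a name $b$ with $\hat b=v$. The induction hypothesis yields
\[
 e\wedge\bv{\forall y\,\psi^\sigma(y,\bar a)}\leq e\wedge\bv{\psi^\sigma(b,\bar a)}\leq\|\psi(v,\bar u)\|,
\]
and we take the meet over $v$. Conversely, let $b$ be any name. For every $v$, the induction hypothesis yields
\[
 e\wedge\|\forall y\,\psi(y,\bar u)\|\wedge(\hat b\approx v)\leq\bv{\psi^\sigma(b,\bar a)}.
\]
By Theorem~\ref{thm:define}(i) and Lemma~\ref{lem:K}, the elements $\hat b\approx v$ have join $1$. So this last conjunct can be dropped, and we take the meet over $b$.

For $\exists y\,\psi$, the same two facts give $e\wedge\|\psi(v,\bar u)\|\leq\bv{\exists y\,\psi^\sigma(y,\bar a)}$ for every $v$, and $e\wedge\bv{\psi^\sigma(b,\bar a)}\leq\|\exists y\,\psi(y,\bar u)\|$ for every $b$. Taking joins completes the proof of \eqref{eq:transfer}.

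In particular, $\bv{\phi^\sigma}=\|\phi\|$. By Proposition~\ref{prop:canonical}(ii), if $\bv{\phi^\sigma}=1$, then $\Cs\vdash\phi$. For each fixed $\phi$, everything so far is an argument in $\ZF$ about $\Le$ and its forcing extensions. Now suppose that $\IZF\vdash\phi^\sigma$. Theorem~\ref{thm:grayson}, applied in $\We$, gives $\bv{\phi^\sigma}=1$. Hence $\ZF$ proves the $\Sigma^0_1$-sentence ``$\Cs\vdash\phi$'', and by $\Sigma_1$-soundness this sentence is true.
\end{proof}

\begin{corollary}
If $\FS\subseteq T\subseteq\IZF$, then $\QL(T)$ is the set of $\Lo$-sentences derivable in $\Cs$. This logic is recursively enumerable, hence recursively axiomatisable, and it does not change if substitutions may have parameters.
\end{corollary}

The corollary covers $\IZF$ with replacement in place of collection, intuitionistic Zermelo set theory, and $\CZF$ with full separation. In particular, it settles both entries for first-order logics that are left open in \cite[Table 1]{IP23}. It also reduces questions about the logic of $\IZF$ to questions about Kripke models of a simple theory. Here is an example.

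\begin{corollary}
Every sentence in $\QL(\IZF)$ holds in every Kripke model on a directed frame. Consequently, none of the following belongs to $\QL(\IZF)$:
\begin{enumerate}
\item $\neg\neg\exists xP(x)\to\exists x\neg\neg P(x)$;
\item Markov's principle $\forall x(P(x)\vee\neg P(x))\wedge\neg\neg\exists xP(x)\to\exists xP(x)$;
\item the constant domain principle $\forall x(P(x)\vee Q)\to\forall xP(x)\vee Q$;
\item the double negation shift $\forall x\neg\neg P(x)\to\neg\neg\forall xP(x)$.
\end{enumerate}
\end{corollary}
\begin{proof}
We may assume that the model is rooted. Replace each individual with two copies; this does not affect $\Lo$-formulas. Order all individuals linearly, with a least element $0$ taken from the domain of the root. Interpret equality as identity, $+$ as maximum and $\Tr(y)$ as $y\neq0$. Let $x\cdot y$ be $x$ if $y\neq0$, and $0$ otherwise. Then (C1)--(C3) hold. In a directed frame, each node forces $\neg\theta$ or $\neg\neg\theta$. Every domain contains $0$ and another element, so (C4) holds as well. The first assertion now follows from Theorem~\ref{thm:main}.

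The sentences (i)--(iii) fail in models on a two-element chain with a growing domain. The sentence (iv) fails on the frame $\omega$, with domain $\{0,\dots,n\}$ at node $n$ and $P$ true there of the numbers below $n$.
\end{proof}

The \emph{relative first-order logic} of $T$ is defined like $\QL(T)$, except that a substitution may also restrict the quantifiers to a definable class that $T$ proves to be inhabited. Iemhoff and Passmann \cite[Section 5]{IP21} proposed determining it for $\IZF$ as a first step towards their question. Theorem~\ref{thm:define} does this too.

\begin{corollary}
The relative first-order logic of $\IZF$ is $\IQC$.
\end{corollary}
\begin{proof}
Every relativised instance of a theorem of $\IQC$ is provable. For the converse, work in $\Le$. Let $H$ be the MacNeille completion of the Lindenbaum algebra of $\IQC$ with constants from $R$. In $H$, each quantified sentence is the meet or join of its instances. Put $p_{\langle n,c_1,\dots,c_k\rangle}=[P_n(c_1,\dots,c_k)]$, where $k$ is the arity of $P_n$, and put $p_c=0$ for all other $c$. Restrict the quantifiers to the class defined by $\Real(x)\vee x=\emptyset$, and substitute $\Tag(\langle n,x_1,\dots,x_k\rangle)$ for $P_n$. By Theorem~\ref{thm:define}, the resulting instance of a sentence $\phi$ has value $[\phi]$ in $\Ve^K$. This value is $1$ only if $\IQC\vdash\phi$. Conclude as in the proof of Theorem~\ref{thm:main}.
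\end{proof}

Our argument makes no claim about logic with equality, since it assigns the same mixture to many different sets. It also leaves two natural questions about the language $\Lo$ itself: the calculus $\Cs$ uses auxiliary symbols, and the model $\We$ was designed to violate choice.

\begin{question}
Can $\QL(\IZF)$ be axiomatised over $\IQC$ by finitely many schemata of $\Lo$?
\end{question}

\begin{question}
What is the first-order logic of $\IZF$ with countable or dependent choice?
\end{question}

\end{document}
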